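# A short construction of magnetic Ginzburg–Landau solutions near the Lagrangian catenoid

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\lambda>0$ and $D=d-iA$. On $\mathbb R^4=\mathbb C^2$ consider

$$\epsilon^2D^*D\psi+\tfrac\lambda2(|\psi|^2-1)\psi=0,\qquad \epsilon^2d^*dA=\operatorname{Im}(\bar\psi D\psi),\tag{1}$$

and the minimal surface $\Gamma=\{(te^{i\theta},t^{-1}e^{i\theta})\}=\{z_1\bar z_2=1\}$.

**Previous results.** The main theorem of Liu, Ma, Wei and Wu [6, Theorem 1.2] asserts that, for every $\lambda>0$, (1) has entire solutions whose zero sets converge to $\Gamma$ "uniformly in the entire space" as $\epsilon\to0$. (We use the zero set of $\psi$, since that of $A$ is not gauge invariant.) They also construct a saddle solution. Their 55-page paper uses an infinite-dimensional Lyapunov–Schmidt reduction, as do Badran and del Pino [3] for other surfaces.

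For $\lambda=1$, Badran [2] recently gave a short construction with zero set exactly $\Gamma$. It uses first-order equations available only at $\lambda=1$. For $\lambda\ne1$ I know of no treatment other than [6].

**Results.** Put $M_\alpha(z_1,z_2)=(z_1\cos\alpha-z_2\sin\alpha,\ z_2\cos\alpha-z_1\sin\alpha)$. Let $d_H$ be the Hausdorff distance in all of $\mathbb R^4$.

**Theorem 1.** *For every $\lambda>0$ and all small $\epsilon$, (1) has a smooth entire solution such that $\psi$ vanishes exactly, and transversally, on a smooth embedded cylinder $\mathcal Z_\epsilon$, and*
$$d_H(M_{\alpha_\epsilon}\mathcal Z_\epsilon,\Gamma)\le C\epsilon^2\quad\text{for some }|\alpha_\epsilon|\le C\epsilon^2 .$$
*In particular,*
$$\sup_{x\in\mathcal Z_\epsilon}\frac{\operatorname{dist}(x,\Gamma)}{|x|}+\sup_{x\in\Gamma}\frac{\operatorname{dist}(x,\mathcal Z_\epsilon)}{|x|}\le C\epsilon^2 .$$
*For $\lambda=1$ one can have $\mathcal Z_\epsilon=\Gamma$.*

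**Theorem 2** (the saddle solution of [6])**.** *Let $\epsilon=1$, $\lambda>0$ and $z_j=r_je^{i\theta_j}$. There is a smooth entire solution $\psi=fe^{i(\theta_1+\theta_2)}$, $A=g_1d\theta_1+g_2d\theta_2$, with $f,g_1,g_2$ real functions of $(r_1,r_2)$, whose zero set is exactly $\{z_1z_2=0\}$.*

**A necessary correction.** For $\lambda\neq1$, Theorem 1 differs from the strictest reading of [6], which has $\alpha_\epsilon=0$. I do not prove that reading. Instead, **Theorem 3 shows that for every $\lambda\ne1$ no solution has the asymptotics claimed in [6]**, and that the ends of our solutions really do tilt. It does not exclude solutions with other asymptotics.

The gap in [6] is that the Jacobi operator is inverted on half-cylinders (Propositions 8.2–8.3), but the inverse is used on all of $\Gamma$. There the decaying dilation field gives a cokernel.

**What is new in the proof.** We place the planar vortex on the normal planes of an unknown surface $\Sigma$. Its error is given by a one-line identity. We then impose

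$$\text{mean curvature of }\Sigma\ =\ \text{the correction to }\psi,\text{ restricted to }\Sigma .$$

This makes the linearized operator uniformly invertible, with no orthogonality conditions. The surface is recovered from its mean curvature by integrating twice. No projected problem, projection integrals or Jacobi operator appear.

Sections 2–5 prove Theorem 1. Besides standard elliptic theory, they use only the existence and stability of the planar vortex. Section 6 proves Theorem 2. Section 7 proves the new obstruction and is not needed for existence.

## 2. Preliminaries

Put $R=1/\epsilon$. After a dilation we take $\epsilon=1$ and replace $\Gamma$ by $R\Gamma$. Throughout, $R$ is large and constants are independent of $R$. For $u=(\psi,A)$, write the equations as

$$S(u)=\big(D^*D\psi+\tfrac\lambda2(|\psi|^2-1)\psi,\ \ d^*dA-\operatorname{Im}(\bar\psi D\psi)\big)=0 .$$

We fix the gauge as in [4, 6]. For $w=(\eta,B)$ let $\nabla w=(D\eta,\nabla B)$ and $\xi=d^*B+\operatorname{Im}(\bar\psi\eta)$. Expanding gives

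$$S(u+w)+\big(i\xi(\psi+\eta),\,d\xi\big)=S(u)+Lw+N(w),\tag{2}$$

$$Lw=\nabla^*\nabla w+\begin{pmatrix}2iB\cdot D\psi+\frac\lambda2(|\psi|^2-1)\eta+[\lambda\operatorname{Re}(\bar\psi\eta)+i\operatorname{Im}(\bar\psi\eta)]\psi\\ |\psi|^2B-2\operatorname{Im}(\bar\eta D\psi)\end{pmatrix}.$$

The terms of $N(w)$ are bilinear in $(w,\nabla w)$, or quadratic or cubic in $w$. Their coefficients are bounded when $|\psi|\le1$.

**Lemma 1.** *If the right side of (2) vanishes and $\xi\to0$ at infinity, then $S(u+w)=0$.*

*Proof.* Every pair satisfies $d^*S_2+\operatorname{Im}(\bar\psi S_1)=0$. For the pair $u+w$ this reads $-\Delta\xi+|\psi+\eta|^2\xi=0$. The maximum principle gives $\xi=0$. ∎

**The planar vortex.** Write $y=y_1+iy_2=re^{i\phi}$. We use the following facts, valid for every $\lambda>0$; see Gustafson and Sigal [4].

* There is a smooth planar solution $u_0=(U(r)e^{i\phi},V(r)d\phi)$. It has $U'(0)>0$, and $0<U,V<1$ and $U',V'>0$ for $r>0$. Both $1-U$ and $P:=1-V$ decay exponentially.
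* Let $L_0$ be the planar operator $L$ at $u_0$. It annihilates $Z_j=(D_j\psi,\iota_{\partial_j}dA)$ for $j=1,2$. On their $L^2$-orthogonal complement it is bounded below by a positive constant.

For $h=h_1+ih_2$ put $Z[h]=h_1Z_1+h_2Z_2$. The first component of $Z[h]$ at $y=0$ is $U'(0)h$.

Fix $\delta>0$ so small that $3\delta<\min(1,\sqrt\lambda)$ and that the exponentially decaying planar fields used below are $O(e^{-3\delta r})$, together with their derivatives.

## 3. The approximate solution

### Surfaces

Put $\tau=\frac12(|z_1|^2-|z_2|^2)$, $\rho=R+|x|$ and $\varrho=R+|\tau|^{1/2}$. Let $\mathcal G$ be the set of even functions $g\in C^3(\mathbb R)$ with

$$g(0)=R^2,\qquad |g''|+\varrho\,|g'''|\le R^{5/2}\varrho^{-5}.$$

Integration gives $|g'|\le CR^{-1/2}$ and $|\tau g'-g|\le CR^2$. For $g\in\mathcal G$ set

$$f=z_1\bar z_2-g(\tau),\qquad \Sigma=\{f=0\}=\{(a,b)e^{i\theta}\}.$$

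Here the profile curve $\gamma=a+ib$ is given by $\gamma^2/2=\tau+ig(\tau)$. The constant $g=R^2$ gives $\Sigma=R\Gamma$. On $\Sigma$, the quantities $|x|$, $\rho$ and $\varrho$ are comparable.

Let a dot denote the arclength derivative along $\gamma$. Orthonormal tangent and normal frames are

$$e_1=(\dot a,\dot b)e^{i\theta},\quad e_2=\frac{(a,b)ie^{i\theta}}{|\gamma|},\quad \nu_1=(-\dot b,\dot a)e^{i\theta},\quad\nu_2=\frac{(b,-a)ie^{i\theta}}{|\gamma|}.$$

Put $k=\operatorname{Im}(\ddot\gamma/\dot\gamma)$ and $\ell=\operatorname{Im}(\dot\gamma/\gamma)$. Differentiating the frames gives

$$\mathrm{II}_{11}=k\nu_1,\qquad\mathrm{II}_{22}=\ell\nu_1,\qquad\mathrm{II}_{12}=-\ell\nu_2 .$$

So the mean curvature vector is $H\nu_1$ with $H=k+\ell$. This is the derivative of the Lagrangian angle $\arg(\gamma\dot\gamma)=\arctan g'$ (compare [5]). Since $\dot\tau=|x|(1+g'^2)^{-1/2}$,

$$H=\frac{|x|\,g''}{(1+g'^2)^{3/2}},\qquad \ell=\frac{2(\tau g'-g)}{|x|^3(1+g'^2)^{1/2}},\qquad\dot\ell=(H-3\ell)\operatorname{Re}\frac{\dot\gamma}{\gamma}.\tag{3}$$

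Hence $k,\ell,\dot k,\dot\ell=O(R^2\rho^{-3})$. The first two derivatives of the frames are $O(\rho^{-1})$.

### The ansatz

We have $|\nabla^2f|\le C$ everywhere. On $\Sigma$ we have $df(\nu_1)=|x|(1+g'^2)^{1/2}$ and $df(\nu_2)=i|x|$. Thus, for a small fixed $c$, in each ball $B(p,c|p|)$ with $p\in\Sigma$ the surface is a single graph of curvature $O(1/|p|)$.

Let $r=\operatorname{dist}(x,\Sigma)$. On the tube $r<3\sqrt\rho$ we therefore have coordinates

$$x=p+y_1\nu_1+y_2\nu_2,\qquad p\in\Sigma,\quad y=re^{i\phi}.$$

Extend the frames constantly along the normal planes, and identify vectors with 1-forms. Put $\omega=\langle d\nu_1,\nu_2\rangle$ and $\beta=d\phi+\omega$. Then $\nu_1=dy_1-y_2\omega$ and $\nu_2=dy_2+y_1\omega$, so $dr,\ r\beta$ is an orthonormal basis of the normal plane. The volume element is $J\,dp\,dy$, where

$$J=\det(I-\mathrm{II}\cdot y)=1-Hy_1+k\ell y_1^2-\ell^2y_2^2,\qquad d\omega=\ell(k-\ell)J^{-1}e_1\wedge e_2 .\tag{4}$$

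The second formula is the Ricci equation.

Let $\chi_0$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi=\chi_0(r/\sqrt\rho)$. For $r\le2$ we have $f=|x|(y+o(1)|y|)$ as $R\to\infty$. So $\chi_0(r)|x|y+(1-\chi_0(r))f$ vanishes only on $\Sigma$. Let $\Phi$ be its argument, and define on all of $\mathbb R^4$

$$u_g=(\psi_g,A_g)=\Big(\big(1-\chi(1-U)\big)e^{i\Phi},\ \ d\Phi-\chi P\beta\Big).$$

For $r\le1$ this equals $(Ue^{i\phi},Vd\phi-P\omega)$, which is regular across $\Sigma$.

In the tube we compute in the gauge $\Phi=\phi$. Away from $\Sigma$ we may also use the gauge $\Phi=0$. In these gauges $u_g$ is uniformly bounded in $C^1$.

A planar field $W=(\eta,B_1dy_1+B_2dy_2)$, possibly depending on $p$, is transplanted to $\mathbb R^4$ as $\hat W=\chi\,(\eta,B_1\nu_1+B_2\nu_2)$. We use the norms

$$\|w\|_n=\sup\rho^ne^{\delta r}|w|,\qquad [w]_n=\|w\|_n+\|\nabla w\|_n .$$

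**Lemma 2.** *$S(u_g)=\hat Z[H]+E$ with $\|E\|_6\le CR^4$.*

*Proof.* Where $\chi\ne1$, both $S(u_g)$ and $\hat Z[H]$ are $O(e^{-2\delta r})=O(e^{-\delta\sqrt\rho}e^{-\delta r})$. Such cutoff terms are smaller than any power of $\rho^{-1}$, and we omit them from now on.

Where $\chi=1$,

$$D\psi_g=e^{i\phi}(U'dr+iUP\beta),\qquad dA_g=\frac{V'}r\,\nu_1\wedge\nu_2-P\,d\omega .$$

Apart from $P\,d\omega$, these are the planar fields. Take divergences, using $\nabla_{\nu_i}\nu_j=0$ and $\operatorname{div}\nu_j=\partial_{y_j}\log J$. The planar terms cancel because $S(u_0)=0$, and what remains is exactly

$$S(u_g)=-Z[\nabla_y\log J]-\big(0,\ d^*(P\,d\omega)\big).\tag{5}$$

By (4), $\nabla_y\log J=-H+O(R^4\rho^{-6}r)$ and $d^*(P\,d\omega)=O(R^4\rho^{-6}e^{-2\delta r})$. ∎

## 4. The linear lemma

Let $L$ and $N$ be taken at $u_g$. For $w=(\eta,B)$ define

$$\mathcal Lw=Lw+\hat Z[\eta|_\Sigma].$$

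**Lemma 3.** *Let $0\le n\le7$, let $R$ be large, and let $g\in\mathcal G$. For each continuous $G$ with $\|G\|_n<\infty$ there is a unique $w\in W^{2,8}_{loc}$ with $\|w\|_n<\infty$ and $\mathcal Lw=G$. It satisfies $[w]_n\le C\|G\|_n$. The same holds for the scalar operator $-\Delta+|\psi_g|^2$.*

*Proof.* The operator $\mathcal L-\nabla^*\nabla$ is uniformly bounded for $\|\cdot\|_n$. Kato's inequality gives $|(\nabla^*\nabla+t)^{-1}G|\le(-\Delta+t)^{-1}|G|$, so this resolvent has norm at most $C/t$ for $t\ge1$. Hence $\mathcal L+t_0$ is invertible for a fixed large $t_0$. By the method of continuity and interior estimates, it suffices to prove

$$\|w\|_n\le C\|(\mathcal L+t)w\|_n\qquad(0\le t\le t_0).$$

Suppose this fails. Then there are $R_j\to\infty$, $g_j$, $t_j\to t$ and $w_j$ with $\|w_j\|_n=1$ and $\|(\mathcal L+t_j)w_j\|_n\to0$. Choose $x_j$ at which $\rho^ne^{\delta r}|w_j|\ge\frac12$. Multiply $w_j$ by the constant $(\rho^ne^{\delta r})(x_j)$ and recentre at $x_j$. By interior estimates, a subsequence converges in $C^1_{loc}$ to some $w\ne0$.

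*Case 1: $r(x_j)\to\infty$.* In the gauge $\Phi=0$ the background tends to $(1,0)$, and the $\hat Z$ term tends to zero. Each real component of $w$ solves $\Delta w=m^2w$ with some $m^2\ge\min(1,\lambda)$. Also $|w|\le e^{\delta|x|}$. Since $\delta<m$, this forces $w=0$.

*Case 2: $r(x_j)$ is bounded.* After rigid motions, the background tends to $u_0(y)$ on $\mathbb R^2_p\times\mathbb R^2_y$. The limit $w$ and its derivatives are $O(e^{-\delta|y|})$, and

$$(-\Delta_p+\mathbb L_0+t)w+Z[\eta(p,0)]=0 .$$

Here $\mathbb L_0$ acts as $-\Delta_y+U^2$ on the $dp$-components of $B$, and as $L_0$ on the rest. The operator $-\Delta_y+U^2$ has a positive lower bound, since it is nonnegative, has no kernel, and has essential spectrum $[1,\infty)$.

Write $w=Z[h(p)]+w^\perp$, with $w^\perp(p,\cdot)$ orthogonal to $Z_1,Z_2$. Then $(-\Delta_p+\mathbb L_0+t)w^\perp=0$. So the bounded function $Q(p)=\int|w^\perp|^2dy$ satisfies $\Delta Q\ge cQ$ with $c>0$, and therefore vanishes.

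The equation now reads $-\Delta h+(t+U'(0))h=0$. Since $h$ is bounded and $U'(0)>0$, we get $h=0$.

Both cases contradict $w\neq0$. For the scalar operator the limits are $-\Delta+1+t$ and $-\Delta+U^2+t$, which were treated above. ∎

## 5. Proof of Theorem 1

**Step 1: the correction.** For $g\in\mathcal G$ we solve

$$\mathcal Lw=-E-N(w).\tag{6}$$

On a ball $[w]_6\le C_1R^4$ we have $\|N(w)-N(\tilde w)\|_6\le CC_1R^{-2}[w-\tilde w]_6$. Fix $C_1$ large. By Lemmas 2 and 3 and the contraction principle, (6) has a unique solution $w_g=(\eta_g,B_g)$ in this ball.

The rotations $x\mapsto e^{it}x$ preserve $f$ and $y$. The reflections $x\mapsto(\bar z_1,\bar z_2)$ and $x\mapsto(z_2,z_1)$ conjugate them. Let all these maps act on pairs by pullback, followed for the reflections by $(\psi,A)\mapsto(\bar\psi,-A)$. They preserve $u_g$ and (6), hence also $w_g$. So $\eta_g|_\Sigma$ is a real, even function of $\tau$.

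**Step 2: the surface.** Define $\tilde g$ by

$$\tilde g''=(1+g'^2)^{3/2}\,|\gamma|^{-1}\,\eta_g|_\Sigma,\qquad\tilde g(0)=R^2,\quad\tilde g'(0)=0 .$$

Then $|\tilde g''|+\varrho|\tilde g'''|\le CR^4\varrho^{-7}\le CR^2\varrho^{-5}$, so $\tilde g\in\mathcal G$.

The set $\mathcal G$ is closed and convex in $C^3_{loc}(\mathbb R)$. By interior estimates the fields $w_g$ are bounded in $C^{1,1/2}_{loc}$. So the map $g\mapsto\tilde g$ has relatively compact image.

This map is also continuous. If $g_j\to g$, the coefficients of (6) converge locally uniformly, and so does $E$, by (5). By uniqueness, every $C^1_{loc}$ limit point of $w_{g_j}$ equals $w_g$.

The Schauder–Tychonoff theorem gives $g=\tilde g$. By (3) this means

$$H=\eta_g|_\Sigma .$$

So (6) becomes $S(u_g)+Lw_g+N(w_g)=0$. If $w_g\in C^{j,1/2}_{loc}$, then $g\in C^{j+2,1/2}_{loc}$, and Schauder estimates give $w_g\in C^{j+1,1/2}_{loc}$. Thus everything is smooth. By Lemma 1, $u=u_g+w_g$ is an entire solution.

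**Step 3: one more power of $\epsilon$.** This step only improves the rate from $\epsilon$ to $\epsilon^2$.

The field $Z[y]=(rU'e^{i\phi},rV'd\phi)$ is orthogonal to $Z_1,Z_2$. Let $X=L_0^{-1}Z[y]$. By symmetry $X$ has the same radial form, so its first component vanishes at $y=0$. It decays exponentially. (This corrector and the twist $\omega$ appear in the formal expansion of [1].)

We now know that $|H|+|\dot H|\le CR^4\rho^{-6}$. By (3), $|\dot\ell|+|\ddot\ell|\le CR^2\rho^{-4}$. By (4),

$$\nabla_y\log J=-H-2\ell^2y+O\big(R^4\rho^{-7}(1+r)^3\big).$$

In $d^*(P\,d\omega)$ only the frames, and the coefficient along $e_1,e_2$, are differentiated. Each of these derivatives gains a factor $\rho^{-1}$. The same gain applies to tangential derivatives of $\ell^2\hat X$. Hence

$$\|E-2\ell^2\hat Z[y]\|_7+\|\mathcal L(\ell^2\hat X)-\ell^2\hat Z[y]\|_7\le CR^4.\tag{7}$$

Also $\|N(w_g)\|_7\le CR^4$, so Lemma 3 gives $[w_g+2\ell^2\hat X]_7\le CR^4$. Restricting to $\Sigma$, we obtain $|H|+|\dot H|\le CR^4\rho^{-7}$. Thus $|g''|\le CR^4\varrho^{-8}$.

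**Step 4: the zero set.** We have $|\eta_g|+|D\eta_g|\le CR^{-2}$ and $U'(0)>0$. So $\psi$ vanishes only where $r\le CR^{-2}$, and it has exactly one zero on each normal disc. That zero is nondegenerate. The zero set is therefore a smooth normal graph over $\Sigma$, of height at most $CR^{-2}$.

Define $\alpha$ by $\tan2\alpha=g'(+\infty)$. Integrating the bound on $g''$ gives

$$|\alpha|\le CR^{-2},\qquad \big|g-R^2-|\tau|\tan2\alpha\big|\le\int_0^\infty t\,|g''(t)|\,dt\le C.$$

Along the profile curve $ab=g$ and $a^2+b^2=2(\tau^2+g^2)^{1/2}$. Hence

$$(a\cos\alpha-b\sin\alpha)(b\cos\alpha-a\sin\alpha)=g-(\tau^2+g^2)^{1/2}\sin2\alpha=R^2+O(1).$$

So the profile curve of $M_\alpha\Sigma$ stays within $C/\rho$ of the hyperbola $ab=R^2$, and it runs from one end of the branch to the other. This gives $d_H(M_\alpha\Sigma,R\Gamma)\le C/R$. Scaling by $\epsilon=1/R$ proves the estimates of Theorem 1.

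**The last assertion ($\lambda=1$).** For completeness we include Badran's argument [2]. The function $f=z_1\bar z_2-R^2$ is holomorphic in $(z_1,\bar z_2)$. Suppose

$$\Delta\varphi=1-|f|^2e^{-\varphi}.$$

Then $\psi=fe^{-\varphi/2}$, with the real form $A$ determined by $D^{0,1}\psi=0$, solves the first-order vortex equations. Hence it solves $S(u)=0$.

The function $Q=|f|^2+8|x|^2+64$ satisfies $\Delta Q\le Q-|f|^2$, so $\log Q$ is a supersolution. On the ball $B_n$, the function $|x|^2/8-C_n$ is a subsolution below it. We obtain solutions $\varphi_n\le\log Q$ with equality on $\partial B_n$. The maximum principle gives $\varphi_n\ge\log|f|^2$. So $\varphi_n$ is bounded in $L^1_{loc}$ and $0\le\Delta\varphi_n\le1$. A subsequence converges to an entire solution. ∎

## 6. Proof of Theorem 2

As in [6], we minimize in $H^1_0(B_n)$ among pairs of the stated form. The energy density is

$$|\nabla f|^2+\sum_j\frac{f^2(1-g_j)^2+|\nabla g_j|^2}{r_j^2}+\frac\lambda4(1-f^2)^2 .$$

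Replacing each of $f,g_1,g_2$ by $\min(|\cdot|,1)$ does not increase it. Also $d^*A=0$, so $\int|dA|^2=\int|\nabla A|^2$. Hence there is a minimizer with $0\le f,g_j\le1$.

These pairs are the fixed points of a compact group of symmetries, generated by the two rotations (with a compensating constant phase) and conjugation. Averaging test fields over this group shows that the minimizer solves $S(u)=0$.

Test the first equation with $\psi$ times a squared cutoff. This bounds $D\psi$ in $L^2_{loc}$, uniformly in $n$. Since $-\Delta A=\operatorname{Im}(\bar\psi D\psi)$ and $|A|\le r_1^{-1}+r_2^{-1}\in L^1_{loc}$, the form $A$ is bounded in $H^2_{loc}$. Bootstrapping bounds all derivatives. So a subsequence converges smoothly to an entire solution.

It remains to show that the limit has $f\not\equiv0$. Let $\varphi e^{i(\theta_1+\theta_2)}$, with $\varphi\ge0$, be the first Dirichlet eigenfunction of $-\Delta$ of this form on $B_{n_0}$. Take $n_0$ so large that its eigenvalue is below $\lambda/4$. Its small multiples, with $A=0$, have less energy than any pair with $f=0$. So for $n>n_0$ the minimizer has $f\not\equiv0$. By the strong maximum principle, $f>0$ off the two planes.

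Now $-\Delta\psi=W\psi$ with $W\ge\frac\lambda2(1-f^2)$. Pairing with the eigenfunction, whose outer normal derivative satisfies $\partial_\nu\varphi\le0$, gives

$$\frac\lambda2\int_{B_{n_0}}(1-f^2)f\varphi\le\frac\lambda4\int_{B_{n_0}} f\varphi .$$

Thus $\max_{\bar B_{n_0}}f^2\ge\frac12$, and this passes to the limit. So the limit has $f>0$ off the planes. It vanishes on them by equivariance. ∎

## 7. The tilt is necessary when $\lambda\ne1$

In this section $g\equiv R^2$, so $\Sigma=R\Gamma$ and $H=0$. The solutions described in [6, §§5–8] are vortex sheets over $R\Gamma$, displaced by $O(1/|x|)$, plus a correction $O(|x|^{-2}e^{-\delta r})$. In pointwise form these asymptotics imply $[u-u_g]_1\le K$, up to gauge. No symmetry is assumed below.

**Theorem 3.** *Let $\lambda\neq1$ and $K>0$. For large $R$ there is no solution of $S(u)=0$ with $[u-u_g]_1\le K$.*

In particular, the solutions of Section 5 have $\alpha\neq0$ when $\lambda\ne1$. Otherwise their surface would be a normal graph over $R\Gamma$ of size $O(1/\rho)$ in $C^3$, and the excluded bound would hold up to gauge.

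We show that such solutions, for arbitrarily large $R$, force the vanishing of

$$c(\lambda)=\int_{\mathbb R^2}P^2-\langle X,Z[y]\rangle_{L^2}.$$

We then show that $c(\lambda)\neq0$. For fields on $\mathbb R^4$, the symbol $O(\cdot)$ now includes the factor $e^{-\delta r}$.

### 7.1 Expansion of a solution

Let $w=u-u_g=(\eta,B)$. A gauge change $e^{i\zeta}$ achieves $\xi=0$ if

$$-\Delta\zeta+|\psi_g|^2\sin\zeta=-d^*B-\operatorname{Im}(e^{i\zeta}\bar\psi_g\eta).$$

Lemma 3 and the contraction principle solve this with $[\zeta]_1\le C$. So we may assume $Lw=-E-N(w)$. Interior estimates again give $[w]_1\le C$.

We need the same gauge for planar translates. For small $h\in\mathbb C$, gauge transform $u_0(\cdot+h)$ by parallel transport from $y+h$ to $y$, and then impose $\xi=0$. This gives exact planar solutions $u_0+W^h$. The fields $W^h=Z[h]+O(|h|^2)$ decay exponentially, depend smoothly on $h$, and are equivariant under rotations. In particular, the first component of $W^h$ at $y=0$ is odd in $h$, so it equals $U'(0)h+O(|h|^3)$.

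Using the normal connection of $\Sigma$, solve

$$-\Delta h+U'(0)h=\eta|_\Sigma .$$

The maximum principle and Schauder estimates give $|h|+|\nabla h|+|\nabla^2h|\le C/\rho$.

Let $w^h$ be the transplant of $W^{h(p)}$. By equivariance it does not depend on the normal frame. So we may compute at $p$ in a normal frame parallel along geodesics from $p$. In that frame $\omega(p)=0$, $\nabla\nu_j=O(\rho^{-1})$ and $\nabla^2\nu_j=O(\rho^{-2})$. The planar terms cancel because $u_0+W^h$ is a solution, and we are left with

$$Lw^h+N(w^h)=-\hat Z[\Delta h]+O(\mathcal E),\qquad\mathcal E=\rho^{-1}(|\nabla h|+|\nabla^2h|)+\rho^{-3}.$$

Put $w'=w-w^h+2\ell^2\hat X=(\eta',B')$. By (7) and the choice of $h$,

$$\mathcal Lw'=N(w^h)-N(w)+O(\mathcal E),\qquad \Delta h=-\eta'|_\Sigma+O(\rho^{-3})\ \text{ in }C^1 .$$

We apply Lemma 3 twice.

1. We have $\mathcal Lw'=O(\rho^{-2})$, so $[w']_2\le C$ and $\Delta h=O(\rho^{-2})$ in $C^1$. The gradient estimate on discs of radius $\rho^{1/2}$ gives $|\nabla h|\le C\rho^{-3/2}$. Schauder estimates on unit discs give the same bound for $\nabla^2h$.
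2. Now $\mathcal Lw'=O(\rho^{-5/2})$. Repeating the argument on discs of radius $\rho^{3/4}$ gives

$$u=u_g+w^h-2\ell^2\hat X+w',\qquad[w']_{5/2}\le C,\qquad|\nabla h|\le C\rho^{-7/4}.\tag{8}$$

### 7.2 A Pohozaev identity

Let $F=dA$ and $e=|D\psi|^2+|F|^2+\frac\lambda4(1-|\psi|^2)^2$. Split

$$e=e^\perp+|\Theta|^2+F_{12}^2 .$$

Here $e^\perp$ is the energy density of the restriction to a normal plane, $F_{12}=F(e_1,e_2)$, and $\Theta$ collects the components $D_{e_i}\psi$ and $F(e_i,\nu_j)$.

Let $E_0$ be the energy of $u_0$. Note that $d\nu_j(e_1,e_2)=O(r\ell^2)$. So (4) and (8) give

$$\Theta=O(\rho^{-7/4}),\qquad F_{12}=2\ell^2P+O(\rho^{-5/2}),$$

$$\int e^\perp dy=E_0+4\ell^4\langle X,Z[y]\rangle+O(\rho^{-9/2}).$$

The last formula is Taylor's expansion about the critical point $u_0+W^h$, whose energy is $E_0$.

The stress tensor $T_{ab}=e\,\delta_{ab}-2\operatorname{Re}(\overline{D_a\psi}D_b\psi)-2F_{ac}F_{bc}$ is divergence free. Its tangential block is $(e^\perp-F_{12}^2)I$ plus a trace-free term of size $C|\Theta|^2$. Its mixed block is bounded by $C|\Theta|$.

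Test it with $Y(x)=\chi\,\varphi(p)\,p$, where $p$ is the foot point of $x$ and $\varphi=\chi_0(|p|/\Lambda)$. The differential of $x\mapsto p$ vanishes on normal vectors. On tangent vectors it equals $J^{-1}(I+\mathrm{II}\cdot y)$, and $\mathrm{II}\cdot y$ is trace free. We also have $|\mathrm{II}|\le CR^2\rho^{-3}$ and $|p^\perp|=|p|^2|\ell|\le CR^2/\rho$. Therefore

$$\int (T:\nabla Y)\,J\,dy=E_0(2\varphi+p\cdot\nabla\varphi)-8c(\lambda)\ell^4\varphi+O\big(\rho^{-9/2}+R^2\rho^{-2}|\nabla\varphi|\big).$$

Integrate over $\Sigma$. The left side gives zero. So does the first term on the right, because $\Sigma$ is minimal. Letting $\Lambda\to\infty$, we find

$$c(\lambda)\int_\Sigma\ell^4=O(R^{-5/2}).$$

By scaling, $\int_\Sigma\ell^4$ is a positive constant times $R^{-2}$. So Theorem 3 follows from the next lemma.

### 7.3 The sign of $c(\lambda)$

**Lemma 4.** *$c(\lambda)<0$ for $\lambda<1$, and $c(\lambda)>0$ for $\lambda>1$.*

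Up to normalization, $c(\lambda)$ is the coefficient $2\alpha_2+\alpha_3$ of [1], where these signs were observed numerically.

*Proof.* Put $q=P-rU'/U$. By [4, Proposition 1], $q$ has the sign of $\lambda-1$ for $r>0$.

The number $c(\lambda)$ is the minimum of $I(W)=\langle L_0W,W\rangle-2\langle Z[y],W\rangle+\int P^2$ over radial fields $W=(U\sigma e^{i\phi},v\,d\phi)$. It is attained only at $X$. With integrals over $\mathbb R^2$, the equation for $U$ gives

$$I=\int U^2\sigma'^2+\lambda U^4\sigma^2+\frac{v'^2+U^2v^2-4U^2P\sigma v}{r^2}-2rUU'\sigma-\frac{2V'v}r+P^2 .\tag{9}$$

Put $m=v'/r+U^2\sigma-P$. Integration by parts turns (9) into

$$I=\int U^2\Big(\sigma'+\frac vr\Big)^2+m^2+(\lambda-1)U^4\sigma^2+2qU^2\sigma\Big(1-\frac{2v}{r^2}\Big).\tag{10}$$

*The case $\lambda<1$.* Take $\sigma=(-\Delta+U^2)^{-1}P>0$ and $v=-r\sigma'$. The first two terms of (10) vanish. Since $v'/r=P-U^2\sigma<1$, we have $2v<r^2$. Hence $I<0$.

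*The case $\lambda>1$.* We first bound $q$. We have $0<q<P$, so the equation for $V$ gives $(V'/r)'=-U^2P/r\le-UU'$. Integrating from infinity, $V'/r\ge\frac12(1-U^2)$. The equation for $U$ then gives

$$\frac{q'}r=\frac\lambda2(1-U^2)-\frac{V'}r-\frac{q(2P-q)}{r^2}\le(\lambda-1)\frac{V'}r .$$

Since $q(0)=0$, we get $q\le(\lambda-1)V$. Together with $q<1-V$, this gives $q<(\lambda-1)/\lambda$. As $4(\lambda-1)\le\lambda^2$, it follows that $4q^2<\lambda-1$.

Now let $W=X$. Taking absolute values does not increase (9), so $\sigma,v\ge0$. Also $\sigma\not\equiv0$, since otherwise the variation of (9) in $\sigma$ would not vanish.

Let $\bar m(r)$ be the mean of $m$ over the disc of radius $r$. From $v'/r\le1+m$ we get $1-2v/r^2\ge-|\bar m|$. Hardy's inequality in the variable $r^2$ gives $\int\bar m^2\le4\int m^2$. Finally, $2qU^2\sigma|\bar m|\le4q^2U^4\sigma^2+\frac14\bar m^2$. So (10) yields

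$$c(\lambda)\ge\int(\lambda-1-4q^2)\,U^4\sigma^2>0 .\qquad∎$$
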